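\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ov}{\mathrm{over}}
\newcommand{\un}{\mathrm{under}}

\title{\bf Bribeproof mechanisms for all finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism is \emph{bribeproof} if no agent can profitably pay another one to lie. On rich domains this rules out almost every mechanism. Mihal\'ak, Penna and Widmayer obtained optimal bribeproof mechanisms when each type is one of two numbers, showed that this fails with three, and asked how \emph{approximate} welfare trades off against the richness of the domain.

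We show that every finite domain admits a constant approximation, provided that agents can be excluded. If an agent has at most $k$ possible positive values for each allocation, a simple randomized mechanism is bribeproof in expectation and has ratio $O(k2^k)$. This covers combinatorial auctions with arbitrary valuations, and the ratio depends neither on the size of the auction nor on the values. Coalitions of $c$ agents can be handled with ratio $O(kc^k)$. We also prove a lower bound of $2^{\Omega(k^{1/3})}$, so the best ratio of bribeproof mechanisms is $2^{k^{\Theta(1)}}$. Exclusion is essential: in path auctions with three or more values, no bribeproof mechanism has a better worst-case ratio than a fixed path.
\end{abstract}

\section{Introduction}

Strategyproofness protects a mechanism against agents who act alone. It gives no protection once money can change hands among the agents. In a VCG auction, a loser can lower her bid at no cost and thereby lower the price of a winner. A winner can raise her bid at no cost and thereby lower the price of a bidder who wants complementary items. In both cases the beneficiary is willing to pay for the favor. Schummer~\cite{Sch00} called a mechanism \emph{bribeproof} if no such deal is profitable.

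This notion is understood at two extremes:
\begin{itemize}
\item On connected and sufficiently rich domains, bribeproof mechanisms are constant \cite{Sch00,Miz03}. For single-parameter agents with real values, resistance to collusion leaves essentially only prices posted in advance \cite{GH05}.
\item If each agent is either selected or not, and her type is one of \emph{two} numbers, then a bribeproof mechanism achieves the optimal welfare. Three numbers already make this impossible in general \cite{MPW}.
\end{itemize}
Mihal\'ak, Penna and Widmayer~\cite{MPW} asked what happens in between, and singled out path auctions with three or more values. Their general question is the subject of this paper:
\begin{quote}
How much welfare can a bribeproof mechanism guarantee, as a function of the number of values in the domain?
\end{quote}

\subsection{Our contribution}

The answer depends on whether the mechanism can \emph{exclude} an agent without affecting the others, as an auctioneer does by withholding a bundle. Let $k$ bound the number of positive values that an agent may have for any one allocation. Mechanisms may be randomized, and agents are risk neutral. We prove the following.

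\begin{itemize}
\item \emph{Every problem with exclusion has a bribeproof mechanism with ratio at most $ek2^k$} (Section~\ref{sec:class}). Types may be multi-dimensional, and different agents may have different domains. With ratio $ekc^k$, no coalition of up to $c$ agents gains from joint misreports and side payments. The mechanism is individually rational and collects at least half of its welfare as revenue.
\item For binary allocations with values in $\{0,\dots,k\}$, the best ratio is linear in $k$, up to factors logarithmic in $k$ and in the number $n$ of agents (Section~\ref{sec:binary}).
\item \emph{For combinatorial auctions with values in $\{0,\dots,k\}$, every bribeproof mechanism has ratio $2^{\Omega(k^{1/3})}$} (Section~\ref{sec:ca}). A superpolynomial dependence on $k$ is thus unavoidable.
\item For path auctions with at least three possible costs, ranging from $L$ to $H$, the best ratio is exactly $H/L$ (Section~\ref{sec:path}). This is the ratio of a mechanism that ignores the reports.
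\end{itemize}
The lower bounds allow arbitrary randomization, arbitrary payments and unlimited computation.

Our main mechanism runs VCG on a random sample of the agents, after a convex rescaling of their values. It then serves each sampled agent with a probability that grows with her reported value. The two kinds of randomness address the two bribes described above. An agent who \emph{overstates} a value is served more often at a price that is too high for her, and she loses as much as her partners can gain. An agent who \emph{understates} a value in order to lower a partner's price suffers when that partner is left out of the sample, because the allocation that was setting the price is then the one chosen.

\subsection{Related work}

The closest work is \cite{MPW}. Besides the two-values mechanism, it gives an optimal bribeproof mechanism for identical items and three values. It rules out deterministic optimal mechanisms for one item with four values, and for path auctions and single-minded combinatorial auctions with three values. Goldberg and Ventre~\cite{GV13} obtain collusion-resistant lotteries on finite domains when supply is unlimited, so that agents can be treated separately. We know of no earlier bribeproof mechanism for general feasibility constraints and more than two values whose ratio is bounded in terms of the number of values alone.

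Other work relaxes the requirement or changes the model. Collusion can be made unprofitable with high probability \cite{GH05}, or almost unprofitable through differential privacy \cite{MT07}. The mechanism may verify costs \cite{PV12}, ask for the coalitions \cite{CM12}, or have side information about them \cite{KDA25}. Deferred-acceptance auctions resist coalitions that cannot make side payments \cite{DGR14}. Here side payments are unrestricted, and the expected gain of a coalition is never positive.

Our constructions build on known ideas. Punishing lies by serving an agent with a probability that depends on her report is the idea behind the strongly truthful mechanisms of Fiat, Karlin, Koutsoupias and Vidali~\cite{FKKV13}. It is related to scoring rules and to the commitment mechanism of Nissim, Smorodinsky and Tennenholtz~\cite{NST12}. Both papers run the punishment as a separate lottery. In \cite{FKKV13} it is mixed with VCG, which tolerates agents who put a weight of order $1/n^3$ on the utility of others, whereas a bribe corresponds to weight one. Chung and Shi~\cite{CS23} confirm a random fraction of order $1/c$ of the winners to deter side contracts in transaction fee mechanisms. VCG on a random subset of the agents has been used for interdependent values \cite{EFFGK19} and for money burning \cite{Ezra26}. The mechanism of Section~\ref{sec:binary} is related to the exponential mechanism \cite{MT07} and to the diluted posted price of Shi, Chung and Wu~\cite{SCW23}. Finally, Lemma~\ref{le:influence} is a discrete form of the continuity argument of \cite{Sch00}.

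\subsection{Preliminaries}

Let $N$ be a set of $n\ge2$ agents and $\mathcal A$ a finite set of allocations. The \emph{type} of agent $i$ is a valuation $\theta_i:\mathcal A\to\mathbb R$ from a public domain $\Theta_i$. A mechanism maps the reports $\hat\theta$ to a random allocation and random payments; its coins are tossed after the reports are made. We write $u_i(\hat\theta;\theta_i)$ for the expected value minus the expected payment of agent $i$ with true type $\theta_i$, and $u_i(\theta):=u_i(\theta;\theta_i)$.

A mechanism is \textbf{$c$-collusion-proof} if
\begin{equation}\label{eq:cp}
\sum_{i\in C}u_i(\theta)\ \ge\ \sum_{i\in C}u_i(\hat\theta;\theta_i)
\end{equation}
for every $\theta$, every coalition $C$ of at most $c$ agents, and every $\hat\theta$ that agrees with $\theta$ outside $C$. It is \textbf{bribeproof} if \eqref{eq:cp} holds whenever $|C|\le2$ and only one agent misreports. The case $|C|=1$ is strategyproofness, and $2$-collusion-proofness is called strong bribeproofness in \cite{MPW}. As in \cite{Sch00,MPW}, agents exchange money but not goods.

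The welfare of $a$ is $\sum_i\theta_i(a)$, and $\OPT$ is its maximum. A mechanism has \textbf{ratio} $\alpha$ if its expected welfare under truthful reports is always at least $\OPT/\alpha$. When agents have costs, we ask instead that the expected total cost be at most $\alpha$ times the minimum.

A problem allows \textbf{exclusion} if all valuations are nonnegative and, for every $a\in\mathcal A$ and $S\subseteq N$, there is an allocation $a|_S$ such that for all types
\[
\theta_i(a|_S)=\theta_i(a)\ \text{ for } i\in S,\qquad \theta_i(a|_S)=0\ \text{ for } i\notin S.
\]
The \textbf{richness} of the domain is the largest number of nonzero elements of $\{\theta_i(a):\theta_i\in\Theta_i\}$, over all $i$ and $a$.

\begin{example}[three problems]
In a \emph{combinatorial auction}, the agents receive disjoint bundles of items, and a valuation is a monotone function of the agent's own bundle that is zero on the empty bundle. If all values lie in $\{0,\dots,k\}$, the richness is at most $k$, however many types there are. In a \emph{downward-closed binary problem}, an allocation is a feasible set of served agents, subsets of feasible sets are feasible, and a type is a nonnegative value for being served. Both problems allow exclusion. In a \emph{path auction} \cite{NR01}, every edge of a network is an agent with a private cost, and the mechanism must select a path between two given nodes. This problem does not allow exclusion.
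\end{example}

Bribeproofness and the ratio are both preserved when we average mechanisms. In lower bounds we may therefore assume that the mechanism is invariant under the symmetries of the problem.

Suppose that two types of agent $i$ satisfy $\theta_i'=\theta_i+\delta\one_E$ for a set $E$ of allocations. Fix $\theta_{-i}$, and let $q$ and $q'$ be the probabilities of $E$ under the two reports. Strategyproofness gives
\begin{equation}\label{eq:sp}
\delta q\ \le\ u_i(\theta_i',\theta_{-i})-u_i(\theta_i,\theta_{-i})\ \le\ \delta q'.
\end{equation}
Bribeproofness also limits the effect on the \emph{other} agents. The limit depends on the size of a single step, rather than on the whole change of type.

\begin{lemma}\label{le:influence}
Fix a bribeproof mechanism, an agent $i$ and types $\theta_{-i}$. Let $\theta_i^0,\dots,\theta_i^r\in\Theta_i$ satisfy $\theta_i^\ell=\theta_i^{\ell-1}+\delta_\ell\one_E$ with $0<\delta_\ell\le\delta$, and let $q_\ell$ be the probability of $E$ when $i$ reports $\theta_i^\ell$. For $j\ne i$ let $d_j=u_j(\theta_i^r,\theta_{-i})-u_j(\theta_i^0,\theta_{-i})$. Then $q_0\le\dots\le q_r$ and, for all $j,j'\ne i$,
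\[
|d_j|\le\delta(q_r-q_0)\qquad\text{and}\qquad|d_j-d_{j'}|\le\delta(q_r-q_0).
\]
\end{lemma}

\begin{proof}
Let $x_\ell$ be the loss of type $\theta_i^{\ell-1}$ from reporting $\theta_i^\ell$, and $y_\ell$ the loss of type $\theta_i^\ell$ from reporting $\theta_i^{\ell-1}$. Both are nonnegative, and $x_\ell+y_\ell=\delta_\ell(q_\ell-q_{\ell-1})$ because the payments cancel. By bribeproofness, step $\ell$ changes the utility of every other agent by an amount in $[-y_\ell,x_\ell]$. Hence zero and all the $d_j$ lie in the interval $[-\sum_\ell y_\ell,\sum_\ell x_\ell]$, whose length is at most $\delta(q_r-q_0)$.
\end{proof}

\section{A class of collusion-proof mechanisms}\label{sec:class}

Fix integers $c,k\ge2$ and a problem with exclusion whose richness is at most $k$. Let
\[
\gamma=\frac{1-1/k}{c},\qquad \rho=\frac1{k(c-1)+1}.
\]
For an agent $i$ and an allocation $a$, list zero and the possible values of $\theta_i(a)$ as $0=v_0<v_1<\dots<v_k$, adding arbitrary larger numbers if there are too few. Define the \emph{service probability} and the \emph{weight} of $v_\ell$ by
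\[
g_{i,a}(v_\ell)=\gamma^{k-\ell},\qquad w_{i,a}(v_\ell)=\frac1c\sum_{r=1}^{\ell}\gamma^{k-r}(v_r-v_{r-1}).
\]
We omit the subscripts when they are clear. Comparing the sums term by term shows that any two listed values $v\le v'$ satisfy
\begin{align}
g(v')\,(v'-v)&\ \ge\ c\,\big(w(v')-w(v)\big),\label{eq:over}\\
g(v)\,(v'-v)&\ \le\ (1-1/k)\,\big(w(v')-w(v)\big),\label{eq:under}\\
g(v)\,v&\ \ge\ c\,w(v)\ \ge\ \gamma^{k-1}v.\label{eq:size}
\end{align}

\begin{definition}[sampled mechanism]\label{def:sampled}
For reports $\hat\theta$ and a set $T\subseteq N$, let
\[
\hat W(T)=\max_{a\in\mathcal A}\ \sum_{i\in T}w_{i,a}\big(\hat\theta_i(a)\big),
\]
and let $\hat a(T)$ be a maximizer, with ties broken arbitrarily. The mechanism proceeds as follows.
\begin{enumerate}
\item Put each agent in the sample $T$ independently with probability $\rho$. Let $a=\hat a(T)$ and $\hat v_i=\hat\theta_i(a)$.
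\item Put each $i\in T$ in the set $S$ with probability $g(\hat v_i)$, and output $a|_S$.
\item Charge each $i\in S$ the price
\[
\hat v_i-\frac{\hat W(T)-\hat W(T\setminus\{i\})}{g(\hat v_i)}.
\]
All other agents pay nothing.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
For every problem with exclusion and richness at most $k$, the sampled mechanism is $c$-collusion-proof and has ratio $ekc^k$. In every run, each served agent pays between $1-1/c$ times her reported value and her reported value.
\end{theorem}

\begin{proof}
\emph{Prices.} Weights are nonnegative, so $0\le\hat W(T)-\hat W(T\setminus\{i\})\le w(\hat v_i)$. By \eqref{eq:size} we have $w(\hat v_i)\le g(\hat v_i)\hat v_i/c$, which gives the bounds on the price.

\emph{Welfare.} Let $W$ be the function $\hat W$ under truthful reports, and let $a^*$ be an optimal allocation. Given $T$, the expected welfare under truthful reports is, by \eqref{eq:size},
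\[
\sum_{i\in T}g(\hat v_i)\hat v_i\ \ge\ c\,W(T)\ \ge\ c\sum_{i\in T}w_{i,a^*}\big(\theta_i(a^*)\big)\ \ge\ \gamma^{k-1}\sum_{i\in T}\theta_i(a^*).
\]
The expectation of the right-hand side is $\rho\gamma^{k-1}\OPT$. The ratio follows from $\rho\ge1/(kc)$ and $(1-1/k)^{k-1}\ge1/e$.

\emph{Collusion-proofness.} Let $|C|\le c$ and let $\hat\theta$ agree with $\theta$ outside $C$. For a set $T$, let $v_i$ and $\hat v_i$ be the true and the reported value of agent $i$ for $\hat a(T)$, and put
\[
\ov(T)=\sum_{i\in C\cap T}\big(w(\hat v_i)-w(v_i)\big)^+,\qquad
\un(T)=\sum_{i\in C\cap T}\big(w(v_i)-w(\hat v_i)\big)^+.
\]
Since $W(T)$ is at least the true weight of $\hat a(T)$,
\begin{equation}\label{eq:D}
D(T):=\hat W(T)-W(T)\ \le\ \ov(T)-\un(T).
\end{equation}
Given the sample $T$, an agent $i\in T$ has expected utility $\hat W(T)-\hat W(T\setminus\{i\})+g(\hat v_i)(v_i-\hat v_i)$ under $\hat\theta$, and $W(T)-W(T\setminus\{i\})$ under $\theta$. So the coalition gains
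\[
\sum_{i\in C\cap T}\big(D(T)-D(T\setminus\{i\})\big)+\sum_{i\in C\cap T}g(\hat v_i)(v_i-\hat v_i).
\]
By \eqref{eq:over} and \eqref{eq:under}, the second sum is at most $-c\cdot\ov(T)+(1-1/k)\,\un(T)$.

For the first sum we average over the sample. Adding one agent to a set multiplies its probability by $\rho/(1-\rho)=1/(k(c-1))$. Therefore
\[
\E\sum_{i\in C\cap T}D(T\setminus\{i\})=\frac{\E\big[\,|C\setminus T|\cdot D(T)\big]}{k(c-1)}.
\]
With $\mu(T)=|C\cap T|-\frac{|C\setminus T|}{k(c-1)}$, the expected gain of the coalition is thus at most
\begin{equation}\label{eq:gain}
\E\Big[\mu(T)D(T)-c\cdot\ov(T)+(1-1/k)\,\un(T)\Big].
\end{equation}
We show that the bracket is never positive.
\begin{description}
\item[($C\cap T=\emptyset$)] All agents of $T$ are truthful, so $D(T)=\ov(T)=\un(T)=0$.
\item[($C\cap T\ne\emptyset$)] Now $|C\setminus T|\le c-1$, so $1-1/k\le\mu(T)\le c$. By \eqref{eq:D},
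\[
\mu(T)D(T)\le\mu(T)\,\ov(T)-\mu(T)\,\un(T)\le c\cdot\ov(T)-(1-1/k)\,\un(T).
\]
\end{description}
Hence \eqref{eq:gain} is at most zero, which proves \eqref{eq:cp}.
\end{proof}

\begin{corollary}
Consider a combinatorial auction in which the positive values of bundles come from a known set of $k\ge2$ numbers. It has a strongly bribeproof, individually rational mechanism with expected welfare at least $\OPT/(ek2^k)$ and expected revenue at least $\OPT/(ek2^{k+1})$.
\end{corollary}

Like VCG, the mechanism solves at most $n+1$ optimization problems. For a binary problem these are instances of the same problem with other weights.

\begin{remark}[randomization is necessary]
Consider one item, two agents and the values $1,b,b^2,b^3$, with $b>1$. A deterministic mechanism with ratio smaller than $b$ must always give the item to an agent of highest value. By \cite[Section~4.2]{MPW}, applied with costs equal to the negated values, no deterministic bribeproof mechanism does this on a domain with four values. So deterministic mechanisms have no bounded ratio even for richness four.
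\end{remark}

\section{Binary allocations}\label{sec:binary}

For downward-closed binary problems with values in $\{0,\dots,k\}$, the dependence on $k$ and $c$ can be made nearly linear, at the cost of a factor $\log n$.

\begin{definition}[sparse mechanism]
Let $\beta=1/(2ck)$. Choose a threshold $t$ uniformly among the powers of two in $[1,k]$, and call an agent \emph{active} if she reports at least $t$. Choose a feasible set $S$ of active agents with probability proportional to $\beta^{|S|}$. Serve each agent of $S$ at price $t-\frac12$.
\end{definition}

\begin{theorem}\label{th:binary}
For every downward-closed binary problem with values in $\{0,\dots,k\}$, the sparse mechanism is $c$-collusion-proof and has ratio $16ck(1+\log_2k)\ln n$.
\end{theorem}

\begin{proof}
Fix $t$ and a coalition $C$ with $|C|\le c$. If served, agent $j$ has utility $y_j=\theta_j-t+\frac12$, where $\frac12\le|y_j|\le k$. Fix $i\in C$ and arbitrary reports of the others, and let $\Pr$ refer to the case that $i$ is active. Making $i$ inactive amounts to conditioning on $i\notin S$. If $\Pr[i\in S]=0$, this changes nothing. Otherwise, the utility of the coalition with $i$ active minus its utility with $i$ inactive is
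\[
\Pr[i\in S]\Big(y_i+\sum_{j\in C\setminus\{i\}}y_j\big(\Pr[j\in S\mid i\in S]-\Pr[j\in S\mid i\notin S]\big)\Big).
\]
Both conditional probabilities lie in $[0,\beta]$, since removing $j$ from a set keeps it feasible and divides its probability by $\beta$. The inner sum therefore has absolute value at most $ck\beta=\frac12$. So it is best for the coalition that $i$ be active if $y_i>0$ and inactive if $y_i<0$, which is what a truthful report achieves. Making the members truthful one at a time proves \eqref{eq:cp}.

For the ratio, let $r_t$ be the largest size of a feasible set of active agents, and assume $r_t\ge1$. Let $Z(x)=\sum_Sx^{|S|}$, summed over all such sets. The function $\ln Z$ is convex in $\ln x$, and its derivative with respect to $\ln x$ at $x=\beta$ is $\E|S|$. Hence
\[
2\ln n\cdot\E|S|\ \ge\ \ln Z(\beta)-\ln Z(\beta/n^2)\ \ge\ r_t\ln(1+\beta)-\frac\beta n\ \ge\ \frac{r_t\beta}4.
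\]
Threshold $t$ thus yields welfare at least $t\,r_t\beta/(8\ln n)$. Finally $\sum_tt\,r_t\ge\OPT$, because the powers of two in $[1,v]$ sum to at least $v$ for every integer $v\geq 0$.
\end{proof}

Up to logarithmic factors, the dependence on $k$ is optimal even for one item.

\begin{theorem}\label{th:item}
If a bribeproof mechanism for one item with values in $\{0,\dots,k\}$ has ratio $\alpha$, then
\[
\frac{k-1}{\alpha}\ \le\ \frac ks+1+2\ln s\qquad\text{for every } s\in\{1,\dots,n\}.
\]
In particular, $\alpha\ge(k-1)/(2+2\ln k)$ when $n\ge k$.
\end{theorem}

\begin{proof}
Assume that the mechanism is symmetric. Let $U(r)=u_j(k,\theta_{-j})-u_j(0,\theta_{-j})$, where $r$ of the other agents have value $k$ and the rest have value $0$. If all others have value $0$, agent $j$ gets the item with probability at least $1/\alpha$ by reporting $1$. So \eqref{eq:sp} gives $U(0)\ge(k-1)/\alpha$. By \eqref{eq:sp} and symmetry, $U(s-1)\le k/s$.

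Now raise one other agent from $0$ to $k$ in unit steps, and apply Lemma~\ref{le:influence} once with $\theta_j=k$ and once with $\theta_j=0$. By symmetry this gives $|U(r)-U(r-1)|\le\frac1{r+1}+\frac1r$. The sum of these bounds over $r=1,\dots,s-1$ is at most $1+2\ln s$.
\end{proof}

Taking $s=n$ and $k\to\infty$ shows that with unrestricted values the ratio is at least $n$, which a uniform lottery already achieves.

\section{Lower bounds for two problems}\label{sec:lower}

\subsection{Combinatorial auctions}\label{sec:ca}

Section~\ref{sec:binary} might suggest that a polynomial in $k$ should suffice in Theorem~\ref{th:main}. For multi-dimensional types it does not.

\begin{theorem}\label{th:ca}
For every $k$ there is a combinatorial auction, whose domain consists of all monotone valuations with values in $\{0,\dots,k\}$, in which no bribeproof mechanism has ratio
\[
\frac{2^{k^{1/3}/13}}{102\,k}.
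\]
\end{theorem}

\begin{proof}[Main ideas (the full proof is in Appendix~\ref{app:ca})]
We encode graphs as auctions in which adjacent agents cannot both be served. The encoding lets agent $i$ create an edge $ij$ by lowering her value only on outcomes that also suit $j$. By Lemma~\ref{le:influence}, such an edge costs $j$ little.

Suppose the ratio is $\alpha$. Then one of many isolated agents of value $1$ is served with probability at least $X=1/(2\alpha)$. If we raise her value by $\Delta$, strategyproofness guarantees her a utility of $\Delta X$. We take many such agents and connect them by a random graph whose degrees range from zero to polynomial in $\alpha k$. Agents of high degree are rarely served, so their utility is almost zero. As an agent moves from degree zero to high degree, her utility must therefore be taken away by the new edges. This is possible only if a typical agent of the graph is served with probability $\Omega(\Delta X/\log^2(\alpha k))$, which is at least $2X$ for some $\Delta=O(\log^2(\alpha k))$.

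The whole construction can now play the role of the isolated agent, and we repeat. After $O(\log\alpha)$ rounds a probability would exceed one. The values must run out before that, so $k=O(\log^3(\alpha k))$.
\end{proof}

\begin{corollary}
Let $\alpha^*(k)$ be the best ratio that bribeproof mechanisms can guarantee on all problems with exclusion and richness at most $k$. Then
\[
2^{\Omega(k^{1/3})}\ \le\ \alpha^*(k)\ \le\ ek2^k.
\]
The same bounds hold for combinatorial auctions alone.
\end{corollary}

\subsection{Path auctions}\label{sec:path}

The edges of a path are selected together, so a path auction cannot punish one of them separately. With two possible costs an optimal bribeproof mechanism exists nevertheless \cite{MPW}. With three, the reports become useless in the worst case.

\begin{theorem}\label{th:path}
Suppose the possible costs include three numbers $0\le L<M<H$. For every $\alpha<H/L$ (every $\alpha$, if $L=0$) there is a network on which no bribeproof mechanism has ratio $\alpha$.
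\end{theorem}

\begin{proof}
For a large integer $\tau$, take $\tau$ internally disjoint paths with $s=\tau^2$ edges each. Assume that the mechanism is symmetric in the edges of each path. Start from the profile in which every path has $\tau$ edges of cost $L$ and all other edges cost $H$. Some path $P$ is selected with probability at most $1/\tau$. From now on only the costs on $P$ change.

When $t$ edges of $P$ cost $L$ and the rest cost $H$, let $q_t$ be the probability that $P$ is selected, and let $\ell_t$ and $h_t$ be the utilities of an edge of $P$ with cost $L$ and $H$, respectively. Put $D=H-L$ and $\delta=\max\{H-M,M-L\}<D$. Put also $y_t=\ell_t-h_t$ and $e_t=q_{t+1}-q_t$.

Apply Lemma~\ref{le:influence} to an edge whose cost goes from $H$ to $M$ to $L$. We obtain $e_t\ge0$ and
\begin{align}
|\ell_{t+1}-\ell_t|&\le\delta e_t&&(1\le t\le s-1),\label{eq:p1}\\
|y_{t+1}-y_t|&\le\delta e_t&&(1\le t\le s-2).\label{eq:p2}
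\end{align}
By \eqref{eq:sp} we have $Dq_t\le\ell_{t+1}-h_t\le Dq_{t+1}$. Together with \eqref{eq:p1} this gives
\begin{equation}\label{eq:p3}
|y_t-Dq_t|\le2De_t\qquad(1\le t\le s-1).
\end{equation}
The $e_t$ sum to at most one, so there are $a\in\{1,\dots,\tau\}$ and $b\in\{s-\tau,\dots,s-1\}$ with $e_a,e_b\le1/\tau$. From \eqref{eq:p3} and \eqref{eq:p2},
\[
D(q_b-q_a)\ \le\ y_b-y_a+\frac{4D}\tau\ \le\ \delta(q_b-q_a)+\frac{4D}\tau.
\]
Since $q_a\le q_\tau\le1/\tau$, it follows that
\[
q_{s-\tau}\ \le\ q_b\ \le\ \frac1\tau+\frac{4D}{(D-\delta)\tau}.
\]
At $t=s-\tau$, the path $P$ costs at most $sL+\tau H$ and every other path costs at least $(s-\tau)H$. The ratio is therefore at least $(1-q_{s-\tau})(s-\tau)H/(sL+\tau H)$, which tends to $H/L$ as $\tau\to\infty$.
\end{proof}

A fixed path with the fewest edges, with fixed payments, is bribeproof and has ratio $H/L$ when all costs lie in $[L,H]$. This settles the approximability of path auctions, left open in \cite{MPW}.

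\begin{corollary}
On every domain with at least three costs, the smallest being $L>0$ and the largest $H$, the best ratio of bribeproof path auctions on general networks is exactly $H/L$.
\end{corollary}

\section{Conclusion and open questions}

The positive result for two values extends, in approximate form, to all finite domains. With randomization and exclusion, the welfare lost to bribeproofness is bounded by a function of the number of values alone. Each of the three assumptions is needed: deterministic mechanisms have no such bound with four values, path auctions have none with three, and with unrestricted values the ratio grows with the number of agents.

We leave three questions open:
\begin{itemize}
\item We determine $\log\alpha^*(k)$ only up to a polynomial. Where between $k^{1/3}$ and $k$ does it lie?
\item Do binary problems admit a ratio that is polynomial in $k$ and independent of $n$? Theorems~\ref{th:main} and~\ref{th:binary} each achieve one of the two.
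\item Our lower bounds use only coalitions of size two. For fixed $k$, must the ratio grow with the coalition size $c$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CM12} J.~Chen and S.~Micali. Collusive dominant-strategy truthfulness. \emph{Journal of Economic Theory}, 147, 2012.

\bibitem{CS23} H.~Chung and E.~Shi. Foundations of transaction fee mechanism design. In \emph{SODA}, 2023. arXiv:2111.03151.

\bibitem{DGR14} P.~D\"utting, V.~Gkatzelis and T.~Roughgarden. The performance of deferred-acceptance auctions. In \emph{EC}, 2014.

\bibitem{EFFGK19} A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner and A.~R.~Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{EC}, 2019.

\bibitem{Ezra26} T.~Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.

\bibitem{FKKV13} A.~Fiat, A.~R.~Karlin, E.~Koutsoupias and A.~Vidali. Approaching utopia: Strong truthfulness and externality-resistant mechanisms. In \emph{ITCS}, 2013. arXiv:1208.3939.

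\bibitem{GH05} A.~V.~Goldberg and J.~D.~Hartline. Collusion-resistant mechanisms for single-parameter agents. In \emph{SODA}, 2005.

\bibitem{GV13} P.~W.~Goldberg and C.~Ventre. Using lotteries to approximate the optimal revenue. In \emph{AAMAS}, 2013. arXiv:1110.1980.

\bibitem{KDA25} S.~Kudva, E.~Dowling and A.~Aswani. Collusion-proof auction design using side information. arXiv:2511.12456, 2025.

\bibitem{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem{MPW} M.~Mihal\'ak, P.~Penna and P.~Widmayer. Bribeproof mechanisms for two-values domains. arXiv:1512.04277, 2015.

\bibitem{Miz03} H.~Mizukami. On the constancy of bribe-proof solutions. \emph{Economic Theory}, 22, 2003.

\bibitem{NR01} N.~Nisan and A.~Ronen. Algorithmic mechanism design. \emph{Games and Economic Behavior}, 35, 2001.

\bibitem{NST12} K.~Nissim, R.~Smorodinsky and M.~Tennenholtz. Approximately optimal mechanism design via differential privacy. In \emph{ITCS}, 2012. arXiv:1004.2888.

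\bibitem{PV12} P.~Penna and C.~Ventre. Collusion-resistant mechanisms with verification yielding optimal solutions. \emph{ACM Transactions on Computation Theory}, 4, 2012.

\bibitem{Sch00} J.~Schummer. Manipulation through bribes. \emph{Journal of Economic Theory}, 91:180--198, 2000.

\bibitem{SCW23} E.~Shi, H.~Chung and K.~Wu. What can cryptography do for decentralized mechanism design? In \emph{ITCS}, 2023. arXiv:2209.14462.

\end{thebibliography}

\appendix

\section{Postponed proof of Theorem~\ref{th:ca}}\label{app:ca}

We first turn a mechanism into a rule on graphs. We then define a random graph and use it to double the probability of being served.

\subsection{From auctions to graphs}

An \emph{instance} is a pair $(\Gamma,t)$, where $\Gamma$ is a graph on $N$ and $t\in\{1,\dots,k\}^N$ assigns a \emph{level} to every vertex. We write $\Gamma+ij$ and $\Gamma-ij$ for $\Gamma$ with the edge $ij$ present and absent, respectively.

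\begin{lemma}\label{le:rule}
For all $n$, $k$ and $\eta>0$ there is a set of items with the following property. Suppose the auction with these items, $n$ agents and values in $\{0,\dots,k\}$ has a bribeproof mechanism with ratio $\alpha$. Then we can associate with every instance numbers $U_j(\Gamma,t)$, $j\in N$, and random sets $S\subseteq I\subseteq N$, with $I$ independent in $\Gamma$, so that:
\begin{enumerate}
\item[(P1)] The association is invariant under renaming the vertices.
\item[(P2)] $\E\sum_{i\in S}t_i$ is at least $1/\alpha$ times the number of isolated vertices.
\item[(P3)] $0\le U_j(\Gamma,t)\le k\Pr_{\Gamma,t}[j\in S]$. If $t'$ is obtained from $t$ by raising $t_j$ by $\Delta$, then $U_j(\Gamma,t')\ge\Delta\Pr_{\Gamma,t}[j\in S]$.
\item[(P4)] If $i\ne j$ are not adjacent in $\Gamma$, then
\[
|U_j(\Gamma,t)-U_j(\Gamma+ij,t)|\ \le\ \Pr\nolimits_{\Gamma,t}[i\in S,\ j\in I]+\Pr\nolimits_{\Gamma,t}[S=\{i\}]+\eta.
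\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Items.} Choose an integer $M\ge(k2^{n+1}+2)/\eta$ and an ordered set $\Omega$ of size $2^{n+1}M^n$. The items are the maps $\varphi:\Omega\to N$. Let $B_{i,\omega}=\{\varphi:\varphi(\omega)=i\}$. For $i\ne i'$, the bundles $B_{i,\omega}$ and $B_{i',\omega'}$ are disjoint if and only if $\omega=\omega'$. Given an allocation, let $Q_i$ be the set of those $\omega$ for which agent $i$ receives all of $B_{i,\omega}$. If at least two of the sets $Q_i$ are nonempty, then all nonempty ones equal the same singleton $\{\omega\}$. In this case we say that the allocation is \emph{shared at $\omega$}.

\emph{Types.} A \emph{labeling} is a map $\lambda:\Omega\to2^N$. Let $Y_i=\{\omega:i\in\lambda(\omega)\}$, and let $\theta_i^\lambda$ be the valuation that equals $t_i$ if $Q_i\cap Y_i\ne\emptyset$ and zero otherwise.

To a graph $\Gamma$ we associate a random labeling $\lambda_\Gamma$. For each nonempty independent set $J$, draw $n_J$ independently and uniformly from
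\[
\{M^{n-|J|}+1,\dots,2M^{n-|J|}\}.
\]
Then choose uniformly among the labelings that use each such label $J$ exactly $n_J$ times and the label $\emptyset$ everywhere else.

\emph{The rule.} Run the mechanism on $\theta^\lambda$ for $\lambda=\lambda_\Gamma$, and let $S$ be the set of agents who obtain a positive value. If the allocation is shared at $\omega$, let $I=\lambda(\omega)$. Otherwise $|S|\le1$, and we let $I=S$. In both cases $I$ is independent and contains $S$. Writing $0$ for the zero valuation, define
\[
\tilde U_j(\lambda)=u_j(\theta^\lambda)-u_j(0,\theta^\lambda_{-j}),\qquad U_j(\Gamma,t)=\E\,\tilde U_j(\lambda_\Gamma).
\]

If the set of isolated vertices is nonempty, it is the label of some $\omega$, and all its members can be served with the bundles $B_{i,\omega}$. This proves (P2). Inequality \eqref{eq:sp}, applied to the event $Q_j\cap Y_j\ne\emptyset$, gives $\tilde U_j\in[0,k]$. It also gives (P3), since the distribution of $\lambda_\Gamma$ does not depend on $t$.

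\emph{Proof of (P4).} Let $\lambda=\lambda_\Gamma$ and $O=Y_i\cap Y_j$. Obtain $\lambda'$ by deleting $i$ from the label of every $\omega\in O$. Let $E$ be the set of allocations with $\emptyset\ne Q_i\cap Y_i\subseteq O$. The valuations $\theta_i^{\lambda'}+\ell\one_E$, for $\ell=0,\dots,t_i$, are monotone, take values in $\{0,\dots,k\}$, and lead from $\theta_i^{\lambda'}$ to $\theta_i^\lambda$ in unit steps. The other agents have the same types under $\lambda$ and $\lambda'$. Applying Lemma~\ref{le:influence} to both terms of $\tilde U_j$ gives
\begin{equation}\label{eq:two}
|\tilde U_j(\lambda)-\tilde U_j(\lambda')|\ \le\ \Pr[E\text{ under }\theta^\lambda]+\Pr[E\text{ under }(0,\theta^\lambda_{-j})].
\end{equation}

Consider the first term. The event $E$ implies $i\in S$. If the allocation is shared, it is shared at an element of $O$, so $j\in I$. If it is not shared, then $S=\{i\}$. The expectation of the first term is thus at most $\Pr[i\in S,\,j\in I]+\Pr[S=\{i\}]$.

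For the second term, condition on the numbers $n_J$ and on the labeling with $j$ erased from all labels. This determines $Y_i$ and the input $(0,\theta^\lambda_{-j})$, so the allocation is conditionally independent of $O$. An element of $Y_i$ whose label after erasing is $J$ belongs to $O$ with conditional probability
\[
\frac{n_{J\cup\{j\}}}{n_J+n_{J\cup\{j\}}}\ \le\ \frac2M,
\]
where $n_{J\cup\{j\}}=0$ if that set is not independent. The event $E$ requires that the first element of $Q_i\cap Y_i$ exist and belong to $O$. The expectation of the second term is therefore at most $2/M$.

It remains to compare $\lambda'$ with $\lambda_{\Gamma+ij}$. Both use the independent sets of $\Gamma+ij$ as labels, and both are uniform given the number of occurrences of each label. In $\lambda'$, a nonempty label $J$ occurs $n_J+n_{J\cup\{i\}}$ times if $j\in J$, and $n_J$ times otherwise. Condition on the counts of all sets that contain both $i$ and $j$. Each remaining count is then uniform on a range of $M^{n-|J|}$ integers, shifted by at most $2M^{n-|J|-1}$, and these counts are independent. So the total variation distance between $\lambda'$ and $\lambda_{\Gamma+ij}$ is at most $2^{n+1}/M$, and
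\[
|\E\,\tilde U_j(\lambda')-U_j(\Gamma+ij,t)|\le k2^{n+1}/M.
\]
Together with \eqref{eq:two} and the choice of $M$, this proves (P4).

Finally, averaging the rule over all renamings of the vertices preserves (P2)--(P4) and gives (P1).
\end{proof}

\subsection{A random graph with many scales of degree}

Let $\alpha=2^{k^{1/3}/13}/(102k)$. We may assume $\alpha\ge1$, since otherwise the theorem is trivial. Set
\[
R=\lceil2\log_2(72\alpha k)\rceil,\qquad\Delta=257R^2,\qquad h=\lfloor\log_2\alpha\rfloor+2.
\]
We have $h\le R<\frac2{13}k^{1/3}$, because $(72/102)^2<\frac12$. We also have $R\le2^{R/2}$, because $R\ge4$. Hence
\begin{equation}\label{eq:param}
h\Delta\le257R^3<k,\qquad 18kR\,2^{-R}\le\frac1{4\alpha},\qquad 2^h>2\alpha.
\end{equation}
Let $\nu\ge2^{R+1}$ be a large integer, and put
\[
K=R\nu,\qquad n=\lceil4\alpha kK^h\rceil,\qquad\eta=1/\nu.
\]
Below, $o(1)$ denotes a quantity bounded by a function of $k$ and $\nu$ alone that tends to zero as $\nu\to\infty$. In particular, the choice of $\nu$ will depend only on $k$.

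For $s=1,\dots,R$ let $\phi_s(z)=\max\{0,1-|z-s|\}$. The \emph{ladder} is the following random graph on $K$ vertices. Each vertex $i$ receives an independent uniform \emph{position} $z_i\in[0,R]$. Given the positions, each edge $ij$ is present independently with probability
\[
\pi(z_i,z_j)=\frac1\nu\sum_{s=1}^R2^s\phi_s(z_i)\phi_s(z_j)\ \le\ \frac{2^R}{\nu}\ \le\ \frac12.
\]
A vertex at position $0$ is isolated. Let
\[
V_s=\{i:|z_i-s|\le\tfrac12\},\qquad Z_s=\{i:|z_i-s|<1\}.
\]
When $z_j$ is not an integer, the derivative $\pi'$ of $\pi$ in its first argument satisfies
\begin{equation}\label{eq:slope}
|\pi'(z_j,z_i)|\ \le\ \frac1\nu\sum_{s=1}^R2^s\,\one[i,j\in Z_s]\ \le\ \frac{2^{R+1}}\nu.
\end{equation}

\begin{claim}\label{cl:spread}
With probability $1-o(1)$, every independent set $J$ of the ladder satisfies
\[
|J\cap V_s|\le9R\,2^{-s}\nu\quad(0\le s\le R),\qquad|J\cap Z_s|\le32R\,2^{-s}\nu\quad(1\le s\le R).
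\]
\end{claim}

\begin{proof}
For $s=0$ the first bound is trivial. For $s\ge1$ let $a=\lceil8s2^{-s}\nu\rceil+1$. A vertex lies in $V_s$ with probability at most $1/R$, and any two vertices of $V_s$ are adjacent with probability at least $2^{s-2}/\nu$. The expected number of independent $a$-subsets of $V_s$ is therefore at most
\[
\binom Ka R^{-a}\exp\Big(-\frac{2^{s-2}}\nu\binom a2\Big)\ \le\ \Big(\frac{e\nu}a\,e^{-s}\Big)^a\ \le\ \Big(\frac{e\,2^s}{8s\,e^s}\Big)^a\ \le\ 4^{-a}=o(1).
\]
Since $a-1\le9R2^{-s}\nu$, a union bound over $s$ proves the first inequality. The second follows from $Z_s\subseteq V_{s-1}\cup V_s\cup V_{s+1}$, where $V_{R+1}=\emptyset$.
\end{proof}

\subsection{Doubling the probability of being served}

Take the items of Lemma~\ref{le:rule} for the above $n$ and $\eta$. Suppose, for a contradiction, that there is a bribeproof mechanism with ratio $\alpha$, and fix the resulting rule.

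We define random rooted graphs with levels, $G_0,\dots,G_h$. The graph $G_0$ is a single vertex of level $1$. To build $G_{r+1}$, take $K$ independent copies of $G_r$, raise the level of each of their roots by $\Delta$, and connect these $K$ roots by an independent ladder. The root of $G_{r+1}$ is the root of the first copy. Thus $G_r$ has $K^r$ vertices, and its largest level is $1+r\Delta$, which is at most $k$ by \eqref{eq:param}.

\begin{claim}\label{cl:double}
Let $\nu$ be large enough, and let $0\le r\le h$. Form an instance from three parts with no edges between them: the graph $G_r$, an arbitrary fixed graph with levels on at most $K^h-K^r$ vertices (the \emph{background}), and isolated vertices of level $1$. Then the root of $G_r$ belongs to $S$ with probability at least $X_r:=2^r/(2\alpha)$.
\end{claim}

\begin{proof}
We use induction on $r$. For $r=0$, let $P$ be the set of all isolated vertices of level $1$. It contains the root and has at least $n-K^h\ge3n/4$ elements. The levels outside $P$ sum to at most $kK^h\le n/(4\alpha)$. By (P2), $\E|S\cap P|\ge n/(2\alpha)$. By (P1), all vertices of $P$ belong to $S$ with the same probability, which is therefore at least $1/(2\alpha)$.

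Assume the claim for some $r<h$, and consider an instance built from $G_{r+1}$. From now on $i$ and $j$ range over the $K$ vertices of its top ladder, and the sets $V_s$ and $Z_s$ refer to that ladder. The levels are fixed, so we omit them. Given the graph $\Gamma$, the pair $(S,I)$ is independent of the positions. By (P1), the quantities
\[
x=\Pr[j\in S]\qquad\text{and}\qquad F(z)=\E[U_j(\Gamma)\mid z_j=z]
\]
do not depend on $j$. We have to show that $x\ge2X_r$.

\emph{Step 1: $F(0)$ is large.} If $z_j=0$, the copy of $G_r$ that contains $j$ has no edge to the rest of the graph and is independent of it. The other copies and the old background have at most $K^h-K^r$ vertices. Condition on them, and regard them as the background of this copy. If we undo the raise of the level of $j$, the induction hypothesis shows that $j\in S$ with probability at least $X_r$. By (P3),
\begin{equation}\label{eq:start}
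F(0)\ge\Delta X_r.
\end{equation}

\emph{Step 2: $F$ is small somewhere.} By (P3) and Claim~\ref{cl:spread},
\[
\nu\int_{R-1/2}^RF(z)\,dz=\E\sum_{j\in V_R}U_j(\Gamma)\ \le\ k\,\E|S\cap V_R|\ \le\ \big(9kR\,2^{-R}+o(1)\big)\nu.
\]
With \eqref{eq:param} this gives
\begin{equation}\label{eq:end}
\inf_zF(z)\le\frac1{4\alpha}+o(1).
\end{equation}

\emph{Step 3: $F$ varies little unless $x$ is large.} Condition on the positions of the other vertices and on all of the graph except the ladder edges at $j$. The expectation of $U_j$ is then a multilinear function of the probabilities $\pi(z_j,z_i)$. Hence $F$ is Lipschitz and, at every non-integer $z$,
\[
F'(z)=\sum_{i\ne j}\E\Big[\pi'(z,z_i)\big(U_j(\Gamma+ij)-U_j(\Gamma-ij)\big)\ \Big|\ z_j=z\Big].
\]
We bound the difference by (P4), applied to $\Gamma-ij$. Given the positions and all other edges, the edge $ij$ is absent with probability at least $\frac12$. So the probability of any event about $(S,I)$ under $\Gamma-ij$ is at most twice its conditional probability under $\Gamma$. Since $z_j$ is uniform on $[0,R]$ and $K=R\nu$, we obtain
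\[
\int_0^R|F'|=\frac1\nu\sum_j\E|F'(z_j)|\ \le\ \frac1\nu\sum_j\sum_{i\ne j}\E\Big[|\pi'(z_j,z_i)|\,\big(2\cdot\one[i\in S,\,j\in I]+2\cdot\one[S=\{i\}]+\eta\big)\Big].
\]
We estimate the three terms using \eqref{eq:slope}. The events $S=\{i\}$ are disjoint, so the second term contributes at most $K2^{R+2}/\nu^2=o(1)$. The third contributes at most $K^22^{R+1}\eta/\nu^2=o(1)$. By Claim~\ref{cl:spread}, the first contributes at most
\[
\frac2{\nu^2}\sum_{s=1}^R2^s\,\E\big[\,|I\cap Z_s|\cdot|S\cap Z_s|\,\big]\ \le\ \frac{64R}\nu\sum_{s=1}^R\E|S\cap Z_s|+o(1).
\]
Here the event on which the claim fails contributes at most $2^{R+2}R^2$ times its probability. Each vertex lies in at most two of the sets $Z_s$, so $\sum_s\E|S\cap Z_s|\le2Kx$. Altogether,
\begin{equation}\label{eq:var}
\int_0^R|F'|\ \le\ 128R^2x+o(1).
\end{equation}

Combining \eqref{eq:start}, \eqref{eq:end} and \eqref{eq:var} gives
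\[
257R^2X_r\ \le\ 128R^2x+\frac1{4\alpha}+o(1).
\]
For $\nu$ large enough, the last two terms sum to at most $1/(2\alpha)\le X_r$. Hence $128R^2x\ge256R^2X_r$, that is, $x\ge2X_r=X_{r+1}$.
\end{proof}

For $r=h$ and an empty background, Claim~\ref{cl:double} gives a probability of at least $2^h/(2\alpha)$, which exceeds one by \eqref{eq:param}. This contradiction proves Theorem~\ref{th:ca}. \qed

\end{document}
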